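\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\D}{\mathcal{D}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title{\textbf{Stability, microcausality and unitarity of massive Yang-Mills theory with Lorentz violation}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine exactly when the tree-level Landau gauge propagator of CPT-odd Yang-Mills theory with an arbitrary constant mass tensor is free of complex frequencies. The criterion covers all fourteen parameters and all momenta, for spacelike, timelike and lightlike backgrounds. The stable models form a region defined by a matrix inequality, together with one exceptional family that is destabilized by any generic change of the mass tensor. All of them are microcausal, and their group velocities are at most one in every frame. As a special case we obtain the exact causal region of the model of Santos, Sobreiro and Tomaz. Their expectation that the Faddeev-Popov ghosts restore unitarity is shown to fail in every stable model with a nonzero mass tensor.
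\end{abstract}

\section{Introduction}\label{intro}

The CPT-odd gauge sector of the Standard Model Extension \cite{CK} is the Carroll-Field-Jackiw term \cite{CFJ}, which depends on a background vector $c_\mu$. The massless Abelian theory is consistent for a spacelike background and has complex frequencies for a timelike one \cite{AK}. A large enough Proca mass cures this problem \cite{Alfaro}, and the resulting theory is microcausal \cite{CMNP} and unitary at tree level \cite{Ferreira}. Masses that break Lorentz symmetry are less well understood. Rotation invariant cases were analyzed in \cite{GG,Cheung}. A general mass tensor was considered in \cite{CLP}, in a Stueckelberg gauge adapted to that tensor, where the frequencies were found perturbatively.

In the non-Abelian theory, mass terms built from $c_\mu$ arose in the Landau gauge renormalization analysis of \cite{SS}. Santos, Sobreiro and Tomaz \cite{SST} studied the resulting model, which has two mass parameters $\alpha$ and $\beta$. They derived causality conditions from group and front velocities, many of them momentum dependent, and for a spacelike background they took the momentum along the background. They found three physical modes and one negative-norm mode. They left microcausality open, and they expected the Faddeev-Popov ghosts to make the model unitary. Later, Pereira \cite{Pereira} gave a BRST invariant formulation whose mass tensor may contain a second, independent vector. Its gauge invariant correlators equal those of the Landau gauge model, but its poles were not analyzed. In the Lorentz invariant limit all these models reduce to the Curci-Ferrari model \cite{CF}, which is not perturbatively unitary \cite{Ojima,deBoer,Kondo}.

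Here we treat an arbitrary mass tensor $M_{\mu\nu}$ together with an arbitrary $c_\mu$. Our main result is the necessary and sufficient condition \eqref{A}--\eqref{B} for real frequencies. It gives the exact causal region of \cite{SST} and of the two-vector model of \cite{Pereira}, and it implies microcausality. We then answer the unitarity question of \cite{SST} in the negative. As in \cite{SST}, the CPT-even kinetic term is omitted.

Several of our tools are known. The passage from stability to causality uses G\aa rding's theorem \cite{Garding} and follows ideas found in \cite{BE,GDN}; see also \cite{PS}. The instability that drives the classification is a Krein collision, that is, a crossing of two modes of opposite norm \cite{MacKay}. To our knowledge, the classification and the unitarity obstruction for anisotropic masses are new.

Sect.~\ref{model} defines the model and computes its dispersion polynomial. Sect.~\ref{causal} contains the causality analysis, and Sect.~\ref{unit} deals with physical states and unitarity. Sect.~\ref{final} collects the results. Two longer steps of the proof are given in the appendices.

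\section{Yang-Mills theory with a general mass tensor}\label{model}

We take the gauge group $SU(N)$ and the metric $\eta=\diag(+1,-1,-1,-1)$. The action is
\begin{align}
\Sigma&=\Sigma_0+\int d^4x\left[\tfrac12M^{\mu\nu}A^a_\mu A^a_\nu+b^a\partial^\mu A^a_\mu+\bar C^a\partial^\mu(D_\mu C)^a\right],\\
\Sigma_0&=-\int d^4x\left[\tfrac14F^a_{\mu\nu}F^{a\mu\nu}+\tfrac12\epsilon^{\mu\nu\alpha\beta}c_\mu\left(A^a_\nu\partial_\alpha A^a_\beta+\tfrac g3f^{abc}A^a_\nu A^b_\alpha A^c_\beta\right)\right].
\end{align}
Here $F^a_{\mu\nu}=\partial_\mu A^a_\nu-\partial_\nu A^a_\mu+gf^{abc}A^b_\mu A^c_\nu$, so that $\Sigma_0$ is gauge invariant. The field $b$ imposes the Landau gauge, and $C,\bar C$ are the Faddeev-Popov ghosts. The constant tensor $M$ is real and symmetric.

We write $M(X,Y)=M_{\mu\nu}X^\mu Y^\nu$ and $cc$ for the tensor $c_\mu c_\nu$. Inequalities between tensors are inequalities between quadratic forms on all of $\mathbb R^4$. Determinants, adjugates and eigenvectors of $M$ refer to the map $M^\mu{}_\nu$. The open future cone is $V_+$, and a causal vector is a nonzero timelike or null vector. For a momentum $k$ we set
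\begin{equation}
s=k^2,\qquad G=(c\cdot k)^2-c^2k^2,\qquad u=s\,c-(c\cdot k)\,k ,
\end{equation}
so that $u\cdot k=0$, $c\cdot u=-G$ and $u^2=-sG$.

For each colour, the wave operator of $(A,b)$ is, after absorbing a phase in $b$,
\begin{equation}
\mathcal K(k)=\begin{pmatrix}\mathcal O_{\mu\nu}&k_\mu\\ k_\nu&0\end{pmatrix},\qquad
\mathcal O_{\mu\nu}=-s\,\eta_{\mu\nu}+k_\mu k_\nu+i\epsilon_{\mu\nu\alpha\beta}c^\alpha k^\beta+M_{\mu\nu}.
\end{equation}
The propagator is $i\mathcal K^{-1}$. Its gauge field block is $i$ times the inverse of the Hermitian form $\mathcal O$ restricted to $k^\perp$. The frequencies are the zeros of $\D=-\det\mathcal K$, and
\begin{equation}\label{D}
\D(k)=-k\cdot\adj(M-s)\,k-(M-s\eta)(u,u).
\end{equation}
To check this, take $k=(\omega,\mathbf 0)$ and let $Y_{ij}=M_{ij}+s\delta_{ij}$. Both sides equal $\omega^2\det Y-\omega^4\,\mathbf c^TY\mathbf c$. Covariance extends the identity to all timelike $k$, and it is polynomial. Thus $\D$ is real, even in $k$ and in $c$, and of degree eight with leading part $s^4$.

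We also need components. Let $k=(\omega,p\hat n)$ with $\hat n$ a unit vector. A basis of $k^\perp$ is $\ell=(p,\omega\hat n)$ together with $e_\pm=(e_1\pm ie_2)/\sqrt2$, where $e_1,e_2$ are suitably oriented orthonormal spatial vectors orthogonal to $\hat n$. In this basis $\mathcal O$ is the Hermitian matrix $H$ with entries
\begin{equation}\label{H}
\begin{aligned}
H_{\ell\ell}&=s^2+M(\ell,\ell),&H_{\pm\pm}&=s\mp c\cdot\ell+M(e_+,e_-),\\
H_{\ell\pm}&=M(\ell,e_\pm)\pm s\,c\cdot e_\pm,\quad&H_{+-}&=M(e_-,e_-).
\end{aligned}
\end{equation}
We have $\D=\det H$, as follows by boosting from $p=0$ along $\hat n$.

At large momentum put $\omega=p+z/2$ and $n=(1,\hat n)$. Then $s=pz+O(1)$ and $\ell=pn+O(1)$. With $Z=\diag(p^{-1},p^{-1/2},p^{-1/2})$,
\begin{equation}\label{UV}
ZHZ\longrightarrow\diag\big(z^2+M(n,n),\;z-c\cdot n,\;z+c\cdot n\big),
\end{equation}
uniformly for bounded complex $z$. Hence four frequencies behave as
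\begin{equation}\label{UVroots}
\omega=p\pm\tfrac12\,c\cdot n+o(1),\qquad\omega=p\pm\tfrac12\sqrt{-M(n,n)}+o(1).
\end{equation}
The other four follow from $k\to-k$.

\section{Causality analysis}\label{causal}

We call $(M,c)$ \emph{stable} if, in some frame, the eight roots $\omega_1\geqslant\dots\geqslant\omega_8$ of $\D(\omega,\mathbf p)$ are real for all real $\mathbf p$. The roots depend continuously on the parameters, so a limit of stable models is stable. Eq.~\eqref{UVroots} gives a first necessary condition,
\begin{equation}\label{null}
M(n,n)\leqslant0\quad\text{for every null }n.
\end{equation}
We now show that stability implies all the other causality requirements.

\medskip\noindent\textit{Frame independence}

G\aa rding's theorem \cite{Garding} concerns a homogeneous polynomial $f$ with $f(e)\neq0$ such that $\lambda\mapsto f(X+\lambda e)$ has only real zeros for all real $X$. It states that the same holds with $e$ replaced by any vector in the same connected component of $\{f\neq0\}$. Apply it to $f(k,\tau)=\tau^8\D(k/\tau)$, for which $f(k,0)=s^4$. For a stable model, any real $k$ and any $y\in V_+$, we obtain
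\begin{equation}\label{fact}
\D(k+\lambda y)=(y^2)^4\prod_{j=1}^8(\lambda-\lambda_j),\qquad\lambda_j\in\mathbb R .
\end{equation}
The frequencies are therefore real in every frame.

\medskip\noindent\textit{Microcausality}

By \eqref{fact}, $|\D(k+iy)|\geqslant(y^2)^4$. So $\mathcal K^{-1}$ is analytic in the tube $\mathbb R^4+iV_+$ and bounded there by a polynomial divided by $(y^2)^4$. The retarded function
\begin{equation}
G_R(x)=\int\frac{d^4k}{(2\pi)^4}\,e^{-i(k+iy)\cdot x}\,\mathcal K^{-1}(k+iy)
\end{equation}
is then a tempered distribution independent of $y\in V_+$. If $x$ lies outside the closed future cone, some $y\in V_+$ has $y\cdot x<0$. Scaling this $y$ to infinity shows that $G_R$ vanishes near $x$. The advanced function is treated in the same way. The free commutator is proportional to their difference, so it vanishes at spacelike separation.

\medskip\noindent\textit{Group and front velocities}

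For $\D(k)\neq0$, let $\nu(k)$ be the number of positive $\lambda_j$ in \eqref{fact}. No $\lambda_j$ can cross zero as $y$ varies, so $\nu$ does not depend on $y$. It therefore counts the frequencies $\omega_j(\mathbf p)$ above $\omega$, in any frame. It is locally constant and satisfies
\begin{equation}\label{nu}
\nu(k)+\nu(-k)=8,\qquad\nu(k+y)\leqslant\nu(k)\quad(y\in V_+).
\end{equation}
Take $k$ just above $(\omega_j(\mathbf p),\mathbf p)$ and $y$ just above $(|\mathbf p'-\mathbf p|,\mathbf p'-\mathbf p)$. The inequality in \eqref{nu} gives
\begin{equation}
|\omega_j(\mathbf p')-\omega_j(\mathbf p)|\leqslant|\mathbf p'-\mathbf p| .
\end{equation}
All group velocities are thus at most one. The front velocities equal one by \eqref{UVroots}.

\subsection{Mass tensor aligned with the background}\label{aligned}

Consider first $c\neq0$ and
\begin{equation}\label{family}
M=m^2\eta+\Omega\,cc .
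\end{equation}
The model of \cite{SST} has $m^2=-(6\alpha+4\beta)c^2$ and $\Omega=4\beta$. For $G>0$, the space $k^\perp$ splits into the line through $u$ and the spacelike plane orthogonal to $c$ and $k$. The form $\mathcal O$ is block diagonal, with
\begin{equation}\label{blocks}
\mathcal O(u,u)=GP,\qquad\text{eigenvalues }\;s-m^2\pm\sqrt G\;\text{ on the plane}.
\end{equation}
Here $P$ is one of the two factors of the dispersion polynomial found in \cite{SST},
\begin{equation}
\D=PQ,\qquad P=s(s-m^2)+\Omega G,\qquad Q=(s-m^2)^2-G .
\end{equation}
Condition \eqref{null} requires $\Omega\leqslant0$, which we now assume. When $c^2=\pm\mu^2\neq0$ we write $w=-\Omega\mu^2\geqslant0$.

\subsubsection{Spacelike case}

For $c=(0,0,0,\mu)$ we have $G=\mu^2X$ with $X=\omega^2-p_1^2-p_2^2$. Stability means that all roots in $X$ are nonnegative. The polynomial $P$ is quadratic in $X$, with discriminant $(m^2+w)^2+4wp_3^2\geqslant0$. Its roots have sum $2p_3^2+m^2+w$ and product $p_3^2(p_3^2+m^2)$. They are nonnegative for all $p_3$ exactly when $m^2\geqslant0$. In that case the roots of $Q$, which are $X=\big(\sqrt{p_3^2+m^2+\mu^2/4}\pm\mu/2\big)^2$, are nonnegative too.

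\subsubsection{Timelike case}

For $c=(\mu,\mathbf 0)$ we have $G=\mu^2p^2$. The roots of $Q$ are $\omega^2=(p\pm\mu/2)^2+m^2-\mu^2/4$, which requires $m^2\geqslant\mu^2/4$. The polynomial $P$ is quadratic in $\omega^2$, with discriminant $m^4+4wp^2\geqslant0$. Its roots have sum $2p^2+m^2$ and product $p^2(p^2+m^2-w)$. They are nonnegative for all $p$ exactly when $m^2\geqslant w$.

\subsubsection{Lightlike case}

Now $Q=[(k-c/2)^2-m^2][(k+c/2)^2-m^2]$, so $m^2\geqslant0$ is necessary. It is also sufficient, because the model is then a limit of stable spacelike models.

\medskip
Combining the three cases, the family \eqref{family} is stable if and only if
\begin{equation}\label{famcond}
\Omega\leqslant0,\qquad m^2\geqslant\max\{0,\;c^2/4,\;-\Omega c^2\}.
\end{equation}

\subsection{General case}\label{general}

We shall prove that \emph{the model is stable if and only if one of the following two conditions holds:}
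\begin{align}
\text{(A)}\quad&\begin{aligned}[t]&M+cc\leqslant m_0^2\,\eta\ \text{ for some }m_0^2\geqslant0,\\&\text{and }M(t,t)\geqslant0\ \text{ for some causal }t;\end{aligned}\label{A}\\[4pt]
\text{(B)}\quad&\begin{aligned}[t]&c\neq0,\quad M=m^2\eta+\Omega\,cc,\quad-1<\Omega\leqslant0,\\&\text{and }m^2\geqslant\max\{0,\;c^2/4,\;-\Omega c^2\}.\end{aligned}\label{B}
\end{align}
Throughout we write $W=M+cc$.

\subsubsection{Sufficiency}

Case (B) is contained in \eqref{famcond}. In case (A) we may perturb the parameters, since limits of stable models are stable.

First replace $(M,m_0^2)$ by $(M+\delta\eta,m_0^2+\delta)$ with small $\delta>0$. If $t$ is timelike, then $M(t,t)>0$. If $t$ is null, the nonnegative form $m_0^2\eta-W$ takes the value $-M(t,t)-(c\cdot t)^2\leqslant0$ on $t$. This forces $c\cdot t=0$ and $Mt=m_0^2t$, so $M$ is positive on timelike vectors close to $t$. In both cases there is a frame with $M_{00}>0$.

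Next subtract a small positive definite form from $M$ and, if necessary, change $c$ slightly. We may then assume
\begin{equation}
c\neq0,\qquad M<M^0\equiv m_0^2\eta-cc,\qquad M_{00}>0 .
\end{equation}
In particular $m_0^2>c_0^2$. By continuity it is enough to treat $p>0$ and directions with $c\cdot n\neq0$.

The tensor $M^0$ is of the form \eqref{family}, with $P^0=s(s-m_0^2)-G$. At $\omega=p$ we have $P^0=-p^2(c\cdot n)^2<0$. At $\omega=0$ we have $P^0\geqslant p^2(p^2+m_0^2-c_0^2)>0$. So $P^0$ vanishes at some $\omega_*\in(0,p)$. There $s<0$, $G=s(s-m_0^2)>0$ and $\sqrt G<m_0^2-s$. By \eqref{blocks}, the matrix $H$ of the model $M^0$ is negative semidefinite at $\omega_*$. Since $M<M^0$, the matrix $H$ of the model $M$ is negative definite there.

By \eqref{H}, $H$ is positive definite for large $\omega$. Each of its three ordered eigenvalues therefore vanishes somewhere above $\omega_*$. At $\omega=0$ we have $H_{\ell\ell}=p^2(p^2+M_{00})>0$, so the largest eigenvalue also vanishes in $(0,\omega_*)$. The multiplicity of a zero of $\det H$ is at least the nullity of $H$, so $\D$ has four positive roots. The same argument at $-\mathbf p$ gives four negative roots. This proves stability.

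\subsubsection{Necessity}

Assume that the model is stable. We use one condition from small momenta, which is derived in Appendix \ref{appA}:
\begin{equation}\label{IR}
\begin{gathered}
\text{either $M(t,t)>0$ for some timelike $t$,}\\
\text{or $Mt=0$ for some causal $t$.}
\end{gathered}
\end{equation}

\medskip\noindent\textit{Collision of two branches}

We claim that every null $n$ with $W(n,n)=0$ is an eigenvector of $W$.

If $c\cdot n=0$, then $M(n,n)=0$. By \eqref{null} this is a maximum of $M$ on the null cone, so $Wn=Mn$ is parallel to $n$.

Otherwise we may take $\sigma=c\cdot n>0$, because $\D$ is even in $c$. Then $M(n,n)=-\sigma^2$, and two roots of \eqref{UV} meet at $z=-\sigma$. To resolve them, set $z=-\sigma+\zeta p^{-1/2}$. Eq.~\eqref{H} gives, uniformly for bounded complex $\zeta$,
\begin{equation}
\begin{aligned}
H_{\ell\ell}&=p^{3/2}\,[-2\sigma\zeta+o(1)],\quad&H_{++}&=p\,[-2\sigma+o(1)],\\
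H_{--}&=p^{1/2}\,[\zeta+o(1)],&H_{\ell-}&=p\,[W(n,e_-)+o(1)],
\end{aligned}
\end{equation}
while $H_{\ell+}=O(p)$ and $H_{+-}=O(1)$. Only two terms of the determinant reach order $p^3$, and
\begin{equation}
p^{-3}\D\longrightarrow2\sigma\left[2\sigma\zeta^2+|W(n,e_-)|^2\right].
\end{equation}
By Hurwitz's theorem the limit must have real zeros. Hence $W(n,e_-)=0$. Since $W$ is real, $Wn$ is orthogonal to $e_1$, $e_2$ and $n$, so it is parallel to $n$. This proves the claim.

It follows that $W(n,n)$ cannot take both signs on the sphere of null directions. If it did, its zeros would separate the sphere, and $W$ would have at least three distinct null eigendirections. These are linearly independent. No two are orthogonal, so they share an eigenvalue $\lambda$. Then $W-\lambda\eta$ has rank at most one and is semidefinite, which contradicts the change of sign. Two possibilities remain.

\medskip\noindent\textit{The case $W\leqslant0$ on the null cone}

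Here $W\leqslant m_0^2\eta$ for some real $m_0^2$. This is Finsler's lemma \cite{Finsler}, and the proof is short. If $y^2=1$ and $e^2=-1$, the vector $y+\lambda e$ is null for two values of $\lambda$ whose product is $-1$. A positive combination of the two resulting inequalities gives $W(y,y)\leqslant-W(e,e)$. We choose $m_0^2$ between the supremum of the left side and the infimum of the right side.

Now take $t$ from \eqref{IR}, so that $M(t,t)\geqslant0$. If $t$ is timelike, $m_0^2t^2\geqslant W(t,t)\geqslant0$. If $t$ is null, then $Mt=0$, and the nonnegative form $m_0^2\eta-W$ equals $-(c\cdot t)^2$ on $t$. This gives $c\cdot t=0$ and $m_0^2t=Wt=0$. In both cases $m_0^2\geqslant0$, and (A) holds.

\medskip\noindent\textit{The case $W\geqslant0$, not identically zero, on the null cone}

Together with \eqref{null}, this means that $c\neq0$ and
\begin{equation}\label{squeeze}
-(c\cdot n)^2\leqslant M(n,n)\leqslant0\quad\text{for every null }n .
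\end{equation}
We show that $M$ has the form \eqref{family}.

If $c$ is spacelike, every null $n$ orthogonal to $c$ maximizes $M$ on the null cone and is an eigenvector of $M$. These vectors span $c^\perp$ and share an eigenvalue $m^2$. So $M-m^2\eta$ is a multiple of $cc$.

If $c$ is lightlike, choose a null $\tilde c$ with $c\cdot\tilde c=1$, and any unit spacelike $e$ orthogonal to both. The vector $n=c+\lambda e+\lambda^2\tilde c/2$ is null, and \eqref{squeeze} gives $M(n,n)=O(\lambda^4)$. Therefore
\begin{equation}
M(c,c)=M(c,e)=M(e,\tilde c)=0,\qquad M(e,e)=-M(c,\tilde c),
\end{equation}
which is \eqref{family} with $m^2=M(c,\tilde c)$.

If $c$ is timelike, \eqref{squeeze} alone is not enough, and the obstruction occurs at finite momentum. Appendix \ref{appB} shows that stability again forces \eqref{family}.

In all three cases $W(n,n)=(1+\Omega)(c\cdot n)^2$, so $\Omega>-1$. Then \eqref{famcond} gives (B), and the proof is complete.

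\subsection{Special models}

For the model of \cite{SST}, condition \eqref{famcond} becomes
\begin{equation}\label{SSTregion}
\begin{aligned}
\text{spacelike:}&\quad-\tfrac32\alpha\leqslant\beta\leqslant0,\\
\text{timelike:}&\quad\alpha\leqslant0,\quad\beta\leqslant\min\left\{0,\,-\tfrac1{16}(1+24\alpha)\right\},\\
\text{lightlike:}&\quad\beta\leqslant0 .
\end{aligned}
\end{equation}
The two momentum independent spacelike solutions given in \cite{SST}, $\beta=0$ and $\beta=-3\alpha/2$, are the edges of this wedge. In the timelike case, their regions with $\alpha\leqslant0$ exhaust the stable set, and those with $\alpha>0$ contain complex frequencies. The lightlike model was rejected in \cite{SST} because its poles can coincide, but it is stable and microcausal for $\beta\leqslant0$.

The two-vector model of \cite{Pereira} corresponds to $M=m^2\eta\pm rr$. Let $r$ and $c$ be linearly independent, so that only (A) can hold. Then $W\leqslant0$ on the null cone requires the minus sign and $[(r+c)\cdot n][(r-c)\cdot n]\geqslant0$. A spacelike factor would change sign where the other one does not, so $r+c$ and $r-c$ must be causal with the same time orientation. Then $r$ is timelike, and the rest of (A) reduces to $m^2\geqslant r^2$. These conditions are necessary and sufficient.

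Finally, (A) has nonempty interior in the fourteen-dimensional parameter space, while (B) is rigid. At a point of (B), $W$ is positive on some null vector, so (A) fails in a whole neighbourhood. Every small change of $M$ that leaves the family \eqref{family} therefore produces complex frequencies. This applies in particular to a pure Proca mass with any $c\neq0$.

\section{Physical states and Faddeev-Popov ghosts}\label{unit}

From now on the model is stable. At a simple root with $H\varepsilon=0$, the residue of $H^{-1}$ is $\varepsilon\varepsilon^\dagger/(\varepsilon^\dagger\partial_\omega H\varepsilon)$. The mode thus has positive norm exactly when the vanishing eigenvalue of $H$ increases with $\omega$.

Take $\mathbf p\neq0$ with distinct frequencies, and $\omega$ between $\omega_5$ and $\omega_4$. There $\nu=4$ and $\D>0$, so $H$ has zero or two negative eigenvalues. The momentum $k$ is not timelike. Indeed, $\D(\omega,\mathbf 0)$ is even and vanishes at $\omega=0$, so $\nu\leqslant3$ in $V_+$ and $\nu\geqslant5$ in $-V_+$. Both (A) and (B) give $M\leqslant0$ on spacelike vectors, so $\mathcal O(e_1,e_1)=s+M(e_1,e_1)\leqslant0$. Hence $H$ has two negative eigenvalues, whereas it has none for large $\omega$.

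It follows that \emph{exactly three of the modes $\omega_1,\dots,\omega_4$ have positive norm}. This extends the counting of \cite{SST} to every stable model.

In ordinary Yang-Mills theory the Faddeev-Popov ghosts compensate the negative mode \cite{KO}. As a result, gauge invariant local operators create only states of nonnegative norm, and unphysical cuts cancel between physical states. We show that one of these two properties fails whenever $M\neq0$.

\subsection{The case $M\not\propto\eta$}

The essential point is that the negative mode now carries field strength.

Suppose first that $W\not\propto\eta$. Choose a direction with $\rho^2=-M(n,n)>0$ and $\rho^2\neq(c\cdot n)^2$. In \eqref{UV}, the roots $z=\pm\rho$ are simple and the vanishing eigenvalue has slope $\pm2\rho$. At large $p$ they give two isolated modes of opposite norm, with $s\simeq\pm\rho p\neq0$.

If instead $W\propto\eta$, then $M=m^2\eta-cc$ with $c\neq0$. By \eqref{blocks}, the propagator saturated with a source along $u$ is proportional to $s^2G/P$. For $c\cdot n\neq0$ and large $p$, we have $G>0$ and $P\simeq p^2[z^2-(c\cdot n)^2]$. Again there are two poles of opposite sign with $s\neq0$.

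In both cases we can choose smooth conserved sources $J_\pm(k)$ that create one-particle states of norm $\pm1$. Their supports are compact and disjoint, lie at large positive frequency, and avoid $s=0$. On these supports $J\cdot A$ is proportional to $s^{-1}k^\mu J^\nu F_{\mu\nu}$. The two states can therefore be written as $F^a(\varphi_\pm)|0\rangle$, with test functions $\varphi_\pm$. By Wick's theorem, at order $g^0$,
\begin{equation}\label{neg}
\Big\|\sum_aF^a(\varphi_+)F^a(\varphi_-)|0\rangle\Big\|^2=-(N^2-1).
\end{equation}

A negative norm can also be produced by a single gauge invariant local operator. For a polynomial $\pi$, let
\begin{equation}
O_\pi=\;:\!\pi^{\mu\nu\rho\sigma}(iD_1,iD_2)\,F^a_{\mu\nu}F^a_{\rho\sigma}\!:\;,
\end{equation}
where the covariant derivative $D_j$ acts on the $j$-th factor. Smear it with a function $f$ whose Fourier transform is smooth, has compact support away from the origin, and equals one on $\operatorname{supp}\varphi_++\operatorname{supp}\varphi_-$. At order $g^0$ the state $O_\pi(f)|0\rangle$ has the two-particle kernel $\tilde f(k_1+k_2)\,\pi(k_1,k_2)$.

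Whatever prescription is used at bounded momenta, \eqref{UVroots} shows that $|\omega-p|$ is bounded on the support of the free two-point function. Hence only a compact set of pairs $(k_1,k_2)$ contributes. The norm of the state is a continuous function of $\pi$ in some $C^r$ norm on a compact neighbourhood of this set. Polynomials are dense in that norm, so $\pi$ can approximate $\varphi_+(k_1)\varphi_-(k_2)$. By \eqref{neg}, there is a polynomial $\pi$ with
\begin{equation}\label{negO}
\langle0|O_\pi(f)^\dagger O_\pi(f)|0\rangle<0\qquad\text{at order }g^0 .
\end{equation}
No Faddeev-Popov line occurs at this order, so the ghosts cannot cancel this term. By the equality of gauge invariant correlators in \cite[Eq.~(27)]{Pereira}, the same conclusion applies to the BRST invariant formulation of that work.

\subsection{The case $M=m^2\eta$ with $m^2>0$}

This is the case $\beta=0$, which \cite{SST} singled out as a candidate for full unitarity. Now $\mathcal Ok=m^2k$, and the gauge field propagator is
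\begin{equation}
i(\mathcal O^{-1})_{\mu\nu}-\frac{i\,k_\mu k_\nu}{m^2s}.
\end{equation}
The first term contains the three physical modes. The second describes a massless negative-norm mode $\chi$ with polarization $k_\mu/m$. It has no field strength, so we examine the interactions.

Let $\Gamma=\mathcal O-m^2\eta$ be the quadratic kernel of $\Sigma_0$, and $\Sigma_3$ its cubic vertex. Gauge invariance of $\Sigma_0$ gives, for any $c$,
\begin{equation}\label{ward}
\Sigma_3(A_1,A_2,\partial\lambda)=-g\int d^4x\,f^{abc}\left[(\Gamma A_1)^a\cdot A_2^b+(\Gamma A_2)^a\cdot A_1^b\right]\lambda^c .
\end{equation}
A physical mode obeys $\Gamma A=-m^2A$, and $\chi$ obeys $\Gamma A=0$. For two physical modes and one $\chi$, \eqref{ward} vanishes by antisymmetry. For one physical mode of polarization $\varepsilon$ and two $\chi$'s, one of them with momentum $q$, the amplitude has modulus $g|f^{abc}\varepsilon\cdot q|$. The amplitude into a pair $C\bar C$ has the same modulus.

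Consider the physical mode with $s=m^2$ and $\varepsilon\propto u$, normalized by $\varepsilon^2=-1$. (For $c=0$ any polarization will do.) At order $g^2$, the $\chi\chi$ cut of its self-energy has two negative norms and a symmetry factor $1/2$. The ghost cut has a factor $-1$. The massless phase space is $\int d\Phi_2=1/(8\pi)$, and the angular average of $|\varepsilon\cdot q|^2$ is $m^2/12$. The unphysical cuts therefore add up to
\begin{equation}\label{cut}
2\operatorname{Im}\mathcal M_{\rm unphys}=\Big(\frac12-1\Big)g^2N\int d\Phi_2\,|\varepsilon\cdot q|^2=-\frac{g^2Nm^2}{192\pi}\neq0 .
\end{equation}
The optical theorem thus fails in the physical sector. For $c=0$ this is the known mismatch by a factor $1/2$ \cite{SF,Kondo}. Eq.~\eqref{cut} shows that no background $c$ removes it.

\section{Conclusions}\label{final}

We have analyzed CPT-odd Yang-Mills theory in the Landau gauge with the most general constant mass tensor. The results are the following.
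\begin{itemize}
\item The tree-level frequencies are all real if and only if \eqref{A} or \eqref{B} holds. For the model of \cite{SST} this is the region \eqref{SSTregion}.
\item Every stable model is microcausal at tree level, with group velocities at most one in every frame. Wherever its frequencies are distinct, it has three positive-norm modes and one negative-norm mode.
\item The Faddeev-Popov ghosts do not restore perturbative unitarity in any stable model with $M\neq0$. For $M\not\propto\eta$ a gauge invariant local operator creates a negative-norm state, Eq.~\eqref{negO}. For $M\propto\eta$ the unphysical cuts do not cancel, Eq.~\eqref{cut}.
\end{itemize}
The only case that escapes the last statement is $M=0$, which by \eqref{famcond} is stable exactly when $c^2\leqslant0$. Our results are perturbative, so they do not exclude the use of these models as effective descriptions of confined gluons. The classification in the presence of the CPT-even kinetic term remains open.

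\appendix

\section{The condition at small momenta}\label{appA}

We prove \eqref{IR} for a stable model. Let $L$ be the lowest nonzero homogeneous part of $\D$, of degree $2d$. It is the limit of $\lambda^{-2d}\D(\lambda k)$ as $\lambda\to0^+$, so by Hurwitz's theorem it has no zero in the tube $\mathbb R^4+iV_+$. Also, $\D(iy)$ is real and nonzero for $y\in V_+$, and positive for large $y$. Therefore
\begin{equation}\label{Lpos}
(-1)^dL(y)>0\qquad(y\in V_+).
\end{equation}
Suppose that the kernel of $M$ contains no causal vector. We show that $M$ is invertible and is positive on a timelike vector.

\medskip\noindent\textit{Rank four.} By \eqref{D}, $-L=\det M\;k\cdot M^{-1}k$. This form is nondegenerate and positive on $V_+$. If it were positive on a vector $k$ orthogonal, with respect to the form, to some $y\in V_+$, it would vanish at $k+i\lambda y$ for a suitable $\lambda>0$. Its signature is therefore $(+,-,-,-)$, which implies $\det M>0$.

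So the forms $k\cdot M^{-1}k$ and $M$ have this signature too. For $y\in V_+$, the vector $t=M^{-1}y$ satisfies $M(t,t)>0$. Its $M$-orthogonal complement is $y^\perp$, on which $M$ is then negative definite. Every spacelike vector lies in some $y^\perp$, so $M\leqslant0$ on all spacelike and null vectors. Hence $t$ is timelike.

\medskip\noindent\textit{Rank three.} Here $L=-k\cdot\adj(M)k$ is a nonzero multiple of $(e\cdot k)^2$, where $e$ spans the kernel. Since $e$ is spacelike, $L$ vanishes somewhere in $V_+$. This contradicts \eqref{Lpos}.

\medskip\noindent\textit{Rank one or two.} Choose a frame in which the kernel contains the axes $1$ and $2$. Let $\Pi$ be the $(0,3)$ plane and $\Delta=\det(M|_\Pi)$. Any causal vector of $\Pi$ becomes null after adding a kernel vector, so $M\leqslant0$ on such vectors by \eqref{null}. The quadratic part of $\D$ vanishes, and by \eqref{D} the quartic part is
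\begin{equation}
\D_4=-\Delta\,s\,(p_1^2+p_2^2)-M(u,u).
\end{equation}
For $k=(\omega,0,0,p)$ and $\ell=(p,0,0,\omega)$, the component of $u$ in $\Pi$ is $-(c\cdot\ell)\ell$. So $\D_4=-(c\cdot\ell)^2M(\ell,\ell)$ on $\Pi$.

Suppose $\D_4\not\equiv0$. Then $L=\D_4$, and \eqref{Lpos} gives $M<0$ on the spacelike vectors of $\Pi$. Thus $M\leqslant0$ on $\Pi$. Having no causal kernel vector, $M$ is negative definite on $\Pi$. But then $M(\ell,\ell)$ has nonreal zeros in $\omega$ for $p\neq0$, and $L$ vanishes in the tube. This is impossible.

Suppose $\D_4\equiv0$. On the null cone this says $(c\cdot k)^2M(k,k)=0$. Since $M\not\propto\eta$, we get $c=0$, and then $\Delta=0$. So $M$ has rank one and a spacelike kernel. In a suitable frame its only nonzero component is $M_{00}=-w<0$. Then $\D=s^2(s^2-wp^2)$, and the root $\omega^2=p^2-\sqrt w\,p$ is negative for small $p$. This contradicts stability and completes the proof.

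\section{Rigidity for a timelike background}\label{appB}

Let $c=(\mu,\mathbf 0)$ with $\mu>0$. Suppose that the model is stable and satisfies \eqref{squeeze}, but that $M$ is not of the form \eqref{family}. We construct a path in momentum space that avoids the zeros of $\D$ and along which $\nu$ changes. This is a contradiction.

Write $K_{ij}=-M_{ij}$ and $q_i=M_{0i}$. Since $\D(\omega,\mathbf 0)=\omega^2\det(\omega^2-K)$, we have $K\geqslant0$. Moreover, $K$ has rank at least two. Otherwise $\D(\omega,\mathbf 0)=O(\omega^6)$, and \eqref{Lpos} would give $2d\geqslant6$. The quartic part of $\D$ equals $-(c\cdot k)^2M(k,k)$ on the null cone, so its vanishing would force $M\propto\eta$.

For a direction $\hat n$, let $K_\perp$ be the restriction of the form $K$ to the plane orthogonal to $\hat n$, and let $n_\pm=(1,\pm\hat n)$. Neither $M$ nor $W$ vanishes identically on the null cone. Hence the conditions
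\begin{equation}\label{generic}
K_\perp>0,\qquad0<-M(n_\pm,n_\pm)<\mu^2
\end{equation}
hold for an open dense set of directions.

For $|v|<1$, put $k=p\,(v,\hat n)$ and $\tau=(1,v\hat n)$. Let $\gamma(v)$ be the component of $\mathbf q-vK\hat n$ orthogonal to $\hat n$. Expanding $\det H$ in the real basis $(\ell,e_1,e_2)$ gives
\begin{equation}\label{Dt}
\begin{aligned}
\D&=h\left[\det(K_\perp-s)-\mu^2p^2\right]+p^2\,\gamma^T\adj(K_\perp-s)\,\gamma,\\
h&=p^2\left[p^2(1-v^2)^2+M(\tau,\tau)\right].
\end{aligned}
\end{equation}
We choose $\hat n$, subject to \eqref{generic}, so that $\gamma\neq0$ whenever $h=0$ and $p>0$. There are two cases.
\begin{itemize}
\item If $\mathbf q\neq0$, take $\hat n$ close to an eigenvector of $K$ that is not parallel to $\mathbf q$. Then $\gamma(v)\neq0$ for all $|v|\leqslant1$.
\item If $\mathbf q=0$, then $K$ is not a multiple of the identity, since $M$ is not of the form \eqref{family}. Take $\hat n$ not an eigenvector of $K$, so that $\gamma(v)\neq0$ for $v\neq0$. Here $M_{00}\geqslant0$, because otherwise $M$ would be negative on all causal vectors, contrary to \eqref{IR}. So $h>0$ at $v=0$.
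\end{itemize}

Fix $\delta>0$ with $\mu^2\delta^2<\det K_\perp$, and define the path by
\begin{equation}
p(v)=\max\left\{\delta,\;\frac{\sqrt{\max\{0,-M(\tau,\tau)\}}}{1-v^2}\right\},\qquad-1<v<1 .
\end{equation}
Along it $s<0$, so $\adj(K_\perp-s)$ is positive definite. At each point, either $h=0$ and $\gamma\neq0$, or $h>0$ and $p=\delta$. In both situations \eqref{Dt} gives $\D>0$. Hence $\nu$ is constant on the path.

As $v\to1$ we have $p\to\infty$ and
\begin{equation}
\omega-p\longrightarrow-\tfrac12\sqrt{-M(n_+,n_+)}>-\tfrac12\mu .
\end{equation}
By \eqref{UVroots}, $\omega_4-p\to-\mu/2$. The path therefore ends above $\omega_4$, where $\nu\leqslant3$. As $v\to-1$, the same argument applies to $-k$ and gives $\nu(-k)\leqslant3$. By \eqref{nu}, $\nu(k)\geqslant5$ at that end. This is the required contradiction.

\end{document}
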